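\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\allowdisplaybreaks

\begin{document}
\title{Almost Congruent Triangles in the Plane and in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s and Purdy asked how many triples of $n$ points in the plane can be almost congruent to a fixed equilateral triangle. Balogh, Clemen and Dumitrescu answered this, and for every other triangle they found the maximum when $n$ satisfies a divisibility condition. We find the planar maximum for every triangle and every $n$.

We then turn to three-dimensional space. There we determine the exact maximum, again for every $n$, for all acute, right and isosceles triangles, and for all but finitely many of the remaining shapes. The main tools are an exact Tur\'an-type theorem for blow-ups of $3$-uniform hypergraphs and a deformation argument for three-distance sets.
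\end{abstract}

\section{Introduction}

How often can a pattern occur in a finite point set if small errors are tolerated? We consider this question for triangles. Let $T$ be a triangle with shortest side $a$, and let $\varepsilon>0$. A triple in $\R^d$ is \emph{$\varepsilon$-congruent} to $T$ if it can be made congruent to $T$ by moving each point by at most $\varepsilon a$. Let $h_d(n,T,\varepsilon)$ be the largest number of such triples among $n$ points of $\R^d$, and put
\[
h_d(n,T):=\min_{\varepsilon>0}h_d(n,T,\varepsilon).
\]

The problem goes back to Erd\H{o}s and Purdy~\cite{EP}, who posed it for $d=2$ and equilateral $T$. Balogh, Clemen and Dumitrescu~\cite{BCD} solved that case. For general $T$ they proved $h_2(n,T)\le cn^3$, where $c$ is $\frac1{16}$, $\frac4{81}$, $\frac2{49}$, $\frac1{25}$ or $\frac1{27}$ depending on the shape of $T$, with equality when $n$ is divisible by $4$, $9$, $7$, $5$ or $3$, respectively.

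Our first result needs no divisibility condition. Split $n$ points into $r$ parts as evenly as possible, and let $t_r(n)$ be the number of triples that meet three different parts. Further, let
\begin{align*}
g_4(n)&:=\fl{\tfrac{n+1}3}\fl{\tfrac13\fl{\tfrac{2n+1}3}^2},\\
g_5(n)&:=k\fl{(n-k)^2/4}+t_3(n-2k), &&\text{where } k=\fl{n/5},\\
g_7(n)&:=14k^3+6jk^2+j(j-1)k+\fl{j^3/27}, &&\text{where } n=7k+j,\ 0\le j\le6.
\end{align*}

\begin{theo}\label{plane}
Let $T$ be a triangle and $n$ a positive integer. Then $h_2(n,T)$ equals
\begin{itemize}
\item[(a)] $t_4(n)$, if $T$ has a right angle;
\item[(b)] $g_4(n)$, if $T$ has angles $120^\circ,30^\circ,30^\circ$;
\item[(c)] $g_7(n)$, if the angles of $T$ are in the ratio $4:2:1$;
\item[(d)] $g_5(n)$, if $T$ has angles $108^\circ,36^\circ,36^\circ$ or $72^\circ,72^\circ,36^\circ$;
\item[(e)] $t_3(n)$, in all other cases.
\end{itemize}
\end{theo}

Our main results concern $\R^3$, where new special shapes appear. The \emph{apex angle} of an isosceles triangle is the angle between its equal sides.

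\begin{theo}\label{space}
Let $T$ be acute, right or isosceles, and let $n$ be a positive integer. Then $h_3(n,T)$ equals
\begin{itemize}
\item[(a)] $\max_{0\le k\le n}\left\{(n-k)\fl{k^2/4}+k\fl{(n-k)^2/3}\right\}\sim\frac{13\sqrt{13}-35}{162}n^3$, if $T$ is isosceles with apex angle $\arccos\frac17$;
\item[(b)] $t_4(n)$, if $T$ is any other acute or right triangle;
\item[(c)] $\max_{0\le k\le n}k\fl{3(n-k)^2/8}\sim\frac1{18}n^3$, if $T$ is isosceles with apex angle $\arccos(-\frac13)$;
\item[(d)] $g_4(n)$, if $T$ is isosceles with any other apex angle in $(90^\circ,120^\circ]$;
\item[(e)] $t_3(n)$, if $T$ is isosceles with apex angle larger than $120^\circ$.
\end{itemize}
\end{theo}

The obtuse scalene triangles remain. Among them the special shapes form curves. Let $A,B,C$ be the squared side lengths of $T$, and put
\[
S:=2AB+2BC+2CA-A^2-B^2-C^2,\qquad \Delta:=(A-B)^2/C.
\]
Thus $S$ is $16$ times the squared area. We say that $T$ satisfies one of the following conditions if it holds for some ordering $A,B,C$, and in the second case for some $\tau\in\{0,A,B,C\}$:
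\begin{gather}
(3C-\Delta)(6A+6B-7C-3\Delta)=C\Delta\quad\text{and}\quad\Delta<3C;\label{condC}\\
S^2=4ABC^2+4\tau C\Delta(A+B-2C+\tau)\quad\text{and}\quad S\ge\tau\max\{C,4\Delta\}.\label{condF}
\end{gather}
Each is satisfied by infinitely many obtuse shapes. For instance, \eqref{condF} with $\tau=0$ says that an altitude equals the circumradius.

\begin{theo}\label{obtuse}
There is a finite set $\mathcal E$ of triangles such that, for every obtuse scalene triangle $T$ not similar to a member of $\mathcal E$ and every positive integer $n$, the number $h_3(n,T)$ equals
\begin{itemize}
\item[(a)] $g_5(n)$, if $T$ satisfies \eqref{condC};
\item[(b)] $\max_{0\le k\le n}\left\{t_3(k)+k\fl{(n-k)^2/4}\right\}\sim\frac{63+5\sqrt5}{1922}n^3$, if $T$ satisfies \eqref{condF} but not \eqref{condC};
\item[(c)] $t_3(n)$, in all other cases.
\end{itemize}
\end{theo}

Some exception is unavoidable, since $\mathcal E$ must contain the triangle of Theorem~\ref{plane}(c). We do not know whether it needs any other member. For triangles in $\mathcal E$ we obtain only the upper bound $n^3/18$.

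The remainder of this section covers earlier work, the constructions, and a reduction to finite configurations. Section~\ref{geo} describes the hypergraphs of these configurations. Section~\ref{lag} maximizes their Lagrangian polynomials over the integers, and Section~\ref{final} deduces the three theorems.

\subsection{Related work}

The closest work is~\cite{BCD}. We take from it the planar configurations, several facts about four and five points, and the idea of combining Lagrangians with the classification of few-distance sets. Two of the bounds in~\cite{BCD} rest on flag algebra computations of Falgas-Ravry and Vaughan~\cite{FV}, which are not needed here.

Almost \emph{similar} triangles were studied by B\'ar\'any and F\"uredi~\cite{BF} and by Balogh, Clemen and Lidick\'y~\cite{BCL}. The latter authors also discuss higher dimensions. They note that four points of $\R^3$ can span four copies of an acute triangle, and that almost congruent copies of a scalene triangle are rainbow triangles in a $3$-edge-coloring. With the bound on rainbow triangles from~\cite{BHL}, this places $h_3(n,T)/n^3$ asymptotically between $\frac1{16}$ and $\frac1{15}$ for acute scalene $T$. Theorem~\ref{space} closes this gap. For recent work on exact copies of patterns, see~\cite{BG,CDL}.

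\subsection{Constructions}\label{constr}

For a finite set $P\subseteq\R^d$, let $\cH(T,P)$ be the $3$-graph ($3$-uniform hypergraph) of the triples of $P$ congruent to $T$. For a $3$-graph $H$ put
\[
\lambda_H(x):=\sum_{uvw\in H}x_ux_vx_w,\qquad
b(n,H):=\max\Big\{\lambda_H(x):x\in\mathbb Z_{\ge0}^{V(H)},\ \sum_u x_u=n\Big\}.
\]
So $b(n,H)$ is the largest size of an $n$-vertex blow-up of $H$. For the complete $3$-graph $K_r^3$ it is $t_r(n)$. Replacing each point of $P$ by a tight cluster gives $h_d(n,T)\ge b(n,\cH(T,P))$. All our lower bounds arise in this way from the following sets.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Point set & $3$-graph & Edges\\\hline
$T$ itself & $K_3^3$ & $123$\\
Rectangle, or alternate vertices of a box & $K_4^3$ & all triples\\
Equilateral triangle and its center & $K_4^{3-}$ & $012,013,023$\\
Regular tetrahedron and its center & $J_4$ & $0ij$, $1\le i<j\le4$\\
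Bipyramid over an equilateral triangle & $K_5^{3-}$ & all triples but the base\\
Regular pentagon, or Lemma~\ref{five}(ii) & $C_5^3$ & $123,234,345,451,512$\\
Lemma~\ref{five}(iii) & $F_{3,2}$ & $123,145,245,345$\\
Regular heptagon & $H_7$ & $\{i,i+1,i+3\}$, $\{i,i+2,i+3\}$, $i\in\mathbb Z_7$\\\hline
\end{tabular}
\end{center}
For acute $T$, the box has squared edge lengths $\frac12(B+C-A)$, $\frac12(A+C-B)$ and $\frac12(A+B-C)$. In the bipyramid, the distance between the two apexes equals the side of the base.

\subsection{A warm-up: Reduction to covering sets}

A $3$-graph \emph{covers pairs} if every two vertices lie in an edge. We call $P$ a \emph{covering set} for $T$ if $|P|\ge3$ and $\cH(T,P)$ covers pairs. The next lemma is an integer version of the reduction in~\cite[Section~3]{BCD}; the weight shifting is that of Frankl and R\"odl~\cite{FR}. It also shows that our theorems hold for a fixed $\varepsilon$ that does not depend on $n$.

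\begin{lemma}\label{red}
For every $T$ and $d\ge2$ there is $\varepsilon_0>0$ such that, for all $n$ and all $0<\varepsilon<\varepsilon_0$,
\[
h_d(n,T,\varepsilon)=h_d(n,T)=\max\{b(n,\cH(T,P)):P\subseteq\R^d\text{ is a covering set for }T\}.
\]
\end{lemma}
\begin{proof}
The lower bound was given above. Let $\varepsilon\le\frac14$, and let $H$ be the $3$-graph of $\varepsilon$-congruent triples of an $n$-point set. We may assume that $H$ has an edge. Choose a vector $x$ of smallest support that attains $b(n,H)\ge e(H)$, and let $F$ be induced by its support. If a pair $uv$ lay in no edge of $F$, then $\lambda_H$ would change linearly when weight is moved between $u$ and $v$, and we could empty one of them without loss. So $F$ covers pairs, and $e(H)\le b(n,F)$.

All distances in $V(F)$ lie between half the shortest side and twice the longest side of $T$. Hence $|V(F)|$ is bounded in terms of $T$ and $d$, and only finitely many $F$ occur. Choose $\varepsilon_0$ so that every $F$ occurring for some $\varepsilon<\varepsilon_0$ occurs for arbitrarily small $\varepsilon$. For such an $F$, translating and taking a convergent subsequence gives a set $P$ of distinct points with $F\subseteq\cH(T,P)$. This $P$ is a covering set.
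\end{proof}

For equilateral $T$, a covering set is a regular simplex. Thus $h_d(n,T)=t_{d+1}(n)$, which answers the question of Erd\H{o}s and Purdy in every dimension.

\section{Hypergraphs of Covering Sets}\label{geo}

Call a $3$-graph \emph{tame} if no four vertices span exactly three edges and no edge lies in two copies of $K_4^3$. Every $K_4^{3-}$-free $3$-graph is tame. For graphs, $+$ denotes disjoint union, $P_k$ and $C_k$ are the path and the cycle on $k$ vertices, and the \emph{net} is a triangle with a pendant edge at each vertex.

\subsection{Few-distance sets}

\begin{theo}[Erd\H{o}s and Kelly~\cite{EK}; Shinohara~\cite{Sh}]\label{planar}
A planar set with at most two distances has at most five points, and the only such set with five points is the regular pentagon. A planar three-distance set with at least six points lies in a regular heptagon, or lies in a regular hexagon with its center, or is similar to one of six further six-point sets.
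\end{theo}

As displayed in~\cite[Figure~3]{BCD}, each of the six further sets has a pair that lies in no triple with three different distances. The center of a hexagon lies in no such triple either. Consequently:
\begin{quote}
$(*)$ If a planar three-distance set has at least six points and each pair lies in a triple with three different distances, then it is a regular hexagon or a subset of a regular heptagon.
\end{quote}

\begin{theo}[Croft~\cite{Cr}; Einhorn and Schoenberg~\cite{ES}; see {\cite[Section~4.3]{NS}}]\label{two}
A two-distance set in $\R^3$ has at most six points. Those with six points are the regular octahedron, the triangular prism with square sides, and four subsets of the regular icosahedron.
\end{theo}

The last four sets contain one vertex from each antipodal pair. In the six sets, the graphs of the longer distance are
\begin{equation}\label{list}
3K_2,\quad C_6,\quad C_5+K_1,\quad\text{the net},\quad\text{and the complements of the last two.}
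\end{equation}

\subsection{Isosceles triangles}

Let $M_5$ be the $3$-graph with edges $012,013,023,034,124$.

\begin{lemma}\label{iso}
Let $T$ be isosceles with apex angle $\theta\ne60^\circ$. Let $P\subseteq\R^d$ be a covering set and $H=\cH(T,P)$.
\begin{itemize}
\item[(i)] If $\theta>120^\circ$, then $|P|=3$.
\item[(ii)] If $d=2$ and $|P|>3$, then $P$ is a square, an equilateral triangle with its center, or a regular pentagon.
\item[(iii)] If $d=3$, then one of the following holds: $H\cong K_5^{3-}$ and $\cos\theta=\frac17$; $H\cong J_4$ and $\cos\theta=-\frac13$; $H\cong K_4^{3-}$; $H\cong M_5$; $H$ is tame. If $H$ is tame and $\theta>90^\circ$, then $H$ is $K_4^{3-}$-free.
\end{itemize}
\end{lemma}
\begin{proof}
Let the sides be $1,1,t$, so that $t^2=2-2\cos\theta$, and let $G$ be the graph of pairs at distance $t$. The edges of $H$ are the triples that span exactly one edge of $G$. Since $H$ covers pairs,
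\begin{quote}
$(\dagger)$ adjacent vertices of $G$ have a common non-neighbor, and non-adjacent vertices have different neighborhoods.
\end{quote}
Four points span four edges of $H$ exactly when they induce $2K_2$. This requires $\theta\le90^\circ$, and the points are coplanar only if they form a square. They span three edges exactly when they induce $K_3+K_1$. This requires $\theta\le120^\circ$, and the points are coplanar only if they form an equilateral triangle with its center. Covering the pairs of four points takes three edges, so (ii) follows from Theorem~\ref{planar}.

(i) An induced $P_4$ would give $t^2\le1+t$ by Ptolemy's inequality, which is false for $t>\sqrt3$. So $G$ has no induced $P_4$, $2K_2$ or $K_3+K_1$. A graph on at least two vertices with no induced $P_4$ is disconnected or has a disconnected complement~\cite{Se}. By $(\dagger)$, $G$ is disconnected. It has one non-trivial component. This component is triangle-free and has a disconnected complement, so it is complete bipartite. Now $(\dagger)$ gives $G=K_2+K_1$.

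(iii) If two copies of $K_4^3$ share an edge, their five vertices induce $K_3+K_2$ or $P_3+K_2$. So $H$ is tame unless $G$ has an induced $K_3+K_1$ or $P_3+K_2$. Neither occurs in a graph of \eqref{list} or in its complement, and $P_3+K_2$ itself violates $(\dagger)$. We may therefore assume that $|P|\le5$ and that $G$ has a triangle $123$ with a common non-neighbor $0$. If $|P|=4$, then $H\cong K_4^{3-}$. Otherwise call the fifth vertex $4$.

If $04\in G$, then $(\dagger)$ forces $G=K_3+K_2$. So $P$ is a bipyramid with $t^2/3+t^2/4=1$, that is, $\cos\theta=\frac17$. If $04\notin G$, then by $(\dagger)$ vertex $4$ has one or three neighbors in the triangle. In the first case $H\cong M_5$. In the second, $P$ is a regular tetrahedron with its center, and $\cos\theta=-\frac13$. The last assertion holds because $K_4^3$ requires $\theta\le90^\circ$.
\end{proof}

\subsection{Scalene triangles on four and five points}

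The planar parts of the next two lemmas, and Lemma~\ref{five}(i), are in~\cite[Section~2]{BCD}.

\begin{lemma}\label{four}
Let $T$ be scalene, and let four points of $\R^d$ span at least three copies of $T$. Then disjoint pairs have equal lengths, all four triples are copies of $T$, and $T$ is not obtuse. If $T$ is right, the points form a rectangle. If $T$ is acute, they are not coplanar.
\end{lemma}
\begin{proof}
Let $p_1$ lie in three of the copies. The three distances from $p_1$ are different, and this determines the other three as claimed. If $|p_1p_2|^2=|p_3p_4|^2=C$, then $|p_1+p_2-p_3-p_4|^2=2(A+B-C)$. There are three vectors of this kind. They are pairwise orthogonal, since for example $(p_1+p_2-p_3-p_4)\cdot(p_1-p_2+p_3-p_4)=|p_1p_4|^2-|p_2p_3|^2=0$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{five}
Let $T$ be scalene.
\begin{itemize}
\item[(i)] A $K_4^{3-}$-free $3$-graph on five vertices that covers pairs is $C_5^3$ or $F_{3,2}$.
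\item[(ii)] A five-point set $P\subseteq\R^3$ with $C_5^3\subseteq\cH(T,P)$ exists if and only if $T$ satisfies \eqref{condC}. It is never planar.
\item[(iii)] A five-point set $P\subseteq\R^3$ with $F_{3,2}\subseteq\cH(T,P)$ exists if and only if $T$ satisfies \eqref{condF}. It can be planar only if $T$ is right.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The complements of the edges form a graph with maximum degree at most two and no three independent vertices. This graph is $C_5$ or $K_3+K_2$.

(ii) Consecutive sides of the pentagon $p_1\dots p_5$ have different lengths, so after relabeling their squares are $A,B,A,B,C$. It follows that $p_1p_3p_5$ is equilateral with squared side $C$, that $|p_2p_4|^2=C$, and that the squared distances to $p_1,p_3,p_5$ are $A,A,B$ from $p_4$ and $A,B,B$ from $p_2$. Put the origin at the center of $p_1p_3p_5$. Then $p_4$ and $p_2$ project to $\frac{A-B}Cp_5$ and $\frac{B-A}Cp_1$ in its plane. The remaining conditions concern their signed heights $y_4,y_2$:
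\[
3y_4^2=2A+B-C-\Delta,\qquad 3y_2^2=A+2B-C-\Delta,\qquad 3(y_4-y_2)^2=3C-\Delta.
\]
Call the right-hand sides $X,Y,Z$. Since $X\ne Y$, the heights cannot both vanish, and a real solution exists exactly when $Z>0$ and $Z(2X+2Y-Z)=(X-Y)^2$. This is \eqref{condC}.

(iii) Let $|p_4p_5|^2=C$. The points that complete $p_4p_5$ to a copy of $T$ form two coaxial circles of squared radius $S/(4C)$, in planes at squared distance $\Delta$. We need a copy $p_1p_2p_3$ of $T$ on these circles. A plane through the axis meets them in the vertices of a rectangle, which gives the last assertion. A copy on one circle exists exactly when $ABC/S=S/(4C)$. This is the case $\tau=0$.

Otherwise two of the points lie on one circle, at squared distance $\tau\in\{A,B,C\}$. Let $\tau',\tau''$ be the other squared sides. Projecting the third point to that circle gives a triple with squared sides $\tau,\tau'-\Delta,\tau''-\Delta$, for which the quantity $S$ becomes $S-4\tau\Delta$. Such a triple, possibly with two equal points, exists on the circle exactly when $S\ge4\tau\Delta$, $\tau\le S/C$ and
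\[
\tau(\tau'-\Delta)(\tau''-\Delta)=\frac S{4C}\,(S-4\tau\Delta).
\]
Using $S=C(2A+2B-C-\Delta)$, this rearranges to \eqref{condF}.
\end{proof}

\subsection{Acute scalene triangles}

\begin{lemma}\label{acute}
Let $T$ be acute and scalene, and let $P\subseteq\R^3$ be a covering set. Then $\cH(T,P)$ is tame, or $P$ consists of two disjoint equilateral triangles with the same side length.
\end{lemma}
\begin{proof}
Suppose that $\cH(T,P)$ is not tame. By Lemma~\ref{four}, there are an edge $q_1q_2q_3$ and points $p\ne p'$ such that $|pq_i|=|p'q_i|$ is the length of the side opposite $q_i$. Thus $p$ and $p'$ are mirror images in the plane $q_1q_2q_3$. Label and scale so that $|pq_i|^2=A,B,C$ for $i=1,2,3$ and $|pp'|^2=A=4$. Put
\[
\delta=\tfrac12(C-B),\qquad \xi=3-\delta^2,\qquad U=\tfrac12(B+C)-2,\qquad V=2+\delta,\qquad W=2-\delta.
\]
Then $A,B,C$ are the values of $U+4-F$ for $F=U,V,W$. In suitable coordinates,
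\[
p,p'=(0,0,\pm1),\qquad q_1=(\delta,\eta,0),\qquad q_2,q_3=(\tfrac\delta2\mp1,\nu,0),
\]
where $\eta^2=\xi$, $2\eta\nu=\xi-1$ and $\nu^2=U-\delta^2/4$. Hence $\xi>0$ and $U=(\xi+1)/(4\xi)$.

Let $w=(w_1,w_2,w_3)$ be any further point of $P$. Write its squared distances to $q_i$, $p$ and $p'$ as $U+4-F_i$, $U+4-F$ and $U+4-F'$, with $F_i,F,F'\in\{U,V,W\}$. Put $\bar F=\frac12(F+F')$ and $X=\delta+\frac12(F_3-F_2)$. Expanding the five distances gives $|w|^2=U+3-\bar F$ and
\[
2w_1=X,\qquad 4w_3=F-F',\qquad \delta X+2\eta w_2=2-\bar F+F_1,\qquad \delta X+4\nu w_2=2U-2\bar F+F_2+F_3.
\]
Eliminating $w_2$, we obtain
\begin{equation}\label{lin}
2(1-\xi)F_1+(2\xi+\delta)F_2+(2\xi-\delta)F_3=(\xi+1)(1+F+F').
\end{equation}

\textbf{The shape of $T$.} Since $P$ is a covering set, we can choose $w$ so that $wpp'$ is an edge. Then $\{F,F'\}=\{V,W\}$, so $\bar F=2$ and $w_1^2+w_2^2=1+\nu^2=(\xi+1)^2/(4\xi)$. Therefore
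\[
Q(\delta):=64\xi^2\left[\xi X^2+(F_1-\delta X)^2-(\xi+1)^2\right]=0.
\]
For each word $F_1F_2F_3$, the expression $Q$ is a polynomial in $\delta$ with integer coefficients. After clearing denominators and cancelling the non-zero factors $\xi,V,W$, equation \eqref{lin} becomes a second polynomial equation $L(\delta)=0$. Exchanging $q_2$ with $q_3$ and $B$ with $C$ reduces the $27$ words to $15$. For $UVW$, the polynomial $L$ is a non-zero constant. The other words are listed below. The last two columns are the values of the polynomials at $3$, where $(\xi,U,V,W)=(-6,\frac5{24},5,-1)$.
\[
\begin{array}{c|l|r|r}
F_1F_2F_3&L(\delta)&L(3)&Q(3)\\\hline
WVW&2\delta^2+\delta-2&19&-55296\\
UWV&9\delta^4-32\delta^2+16&457&174052\\
VWV&2\delta^2+3\delta+2&29&-165888\\
UUU&9\delta^2-26&55&-3932\\
VUU&\delta^2+2\delta-6&9&-145152\\
UVV&8\delta^4-11\delta^3-26\delta^2+32\delta+8&221&-3932\\
VVV&2\delta-1&5&-145152\\
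WVV&6\delta^3-\delta^2-16\delta+4&109&48384\\
UUW&8\delta^3+8\delta^2-23\delta-22&197&-24725\\
VUW&16\delta^4-10\delta^3-75\delta^2+28\delta+84&519&-125925\\
WUW&22\delta^3+29\delta^2-64\delta-84&579&17499\\
UUV&8\delta^4-16\delta^3-9\delta^2+48\delta-44&235&128203\\
VUV&14\delta^2+\delta-42&87&-171717\\
WUV&16\delta^5-14\delta^4-81\delta^3+98\delta^2+100\delta-168&1581&220539
\end{array}
\]
Each $L$ is primitive and irreducible over $\mathbb Q$. Indeed, the non-linear ones have no rational root. A quadratic factor is excluded modulo $3$ for $VUW$, $UUV$ and $WUV$, modulo $5$ for $UVV$, and for $UWV$ because the roots are $(\pm\sqrt2\pm\sqrt{14})/3$. By Gauss's lemma, a common root of $L$ and $Q$ therefore forces $L(3)\mid Q(3)$. This holds only for $VUU$. As $\xi>0$, we conclude that $\delta=\rho-1$, where $\rho=\sqrt7$.

\textbf{The set $P$.} Now $(U,V,W)=(\frac{4+\rho}6,1+\rho,3-\rho)$. For an arbitrary further point of $P$, equation \eqref{lin} reads
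\[
8(\rho-1)F_1+2(13-\rho)F_2+6(1-\rho)F_3=12(1+F+F').
\]
For $F_i=U,V,W$, the three terms on the left take the values
\[
(4+4\rho,\ 48,\ -80+32\rho),\qquad(15+3\rho,\ 12+24\rho,\ 92-32\rho),\qquad(-3-3\rho,\ -36,\ 60-24\rho).
\]
The right side is $28+4\rho$, $32+14\rho$, $56-10\rho$, $36+24\rho$, $60$ or $84-24\rho$. By parity, $F_2=U$ if and only if $F_3=U$. Among the fifteen remaining sums, the only match is $F_1F_2F_3=VUU$ with $\{F,F'\}=\{V,W\}$. So every further point is $w$ or its mirror image. These two points are at squared distance $\delta^2=8-2\rho$, which differs from $A=4$, $B=\frac{22-5\rho}6$ and $C=\frac{10+7\rho}6$. Thus $P$ consists of the triangles $pp'q_1$ and $wq_2q_3$, all of whose sides have length $2$.
\end{proof}

\subsection{Obtuse scalene triangles}

Let $R_6$ be the $3$-graph with edges $u_iv_iu_{i+1}$ and $u_iv_iv_{i+1}$ for $i\in\mathbb Z_3$. To prove the next lemma, we deform a configuration until it becomes planar or has only two distances.

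\begin{lemma}\label{deform}
Up to similarity, only finitely many obtuse scalene triangles $T$ have a covering set $P\subseteq\R^3$ with $|P|\ge6$ and $\cH(T,P)\not\cong R_6$.
\end{lemma}
\begin{proof}
Coloring pairs by length turns a covering set of size $m\ge6$ into a $3$-edge-coloring $\chi$ of $K_m$. Its rainbow triples form a $3$-graph $H$ that covers pairs and, by Lemma~\ref{four}, is $K_4^{3-}$-free. There is no monochromatic $K_5$, so Ramsey's theorem leaves finitely many possibilities for $\chi$. It suffices to fix a coloring $\chi$ that arises from infinitely many shapes, and to show that $H\cong R_6$.

For $z\in\R^3$, consider the quadratic form
\[
G_z(y)=-\sum_{i\ne j}z_{\chi(ij)}y_iy_j\qquad\text{on}\quad\Big\{y\in\R^m:\sum_i y_i=0\Big\}.
\]
By Schoenberg's criterion~\cite{Sc}, there are points of $\R^k$, not necessarily distinct, with squared distances $z_{\chi(ij)}$ if and only if $G_z$ is positive semidefinite of rank at most $k$. Note that $G_{(1,1,1)}(y)=|y|^2$.

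Parametrize the unit circle in the plane $z_1+z_2+z_3=0$ by arc length as $u(\phi)$, $\phi\in\R$. By Rellich's theorem~\cite[Theorem~II.6.1]{Ka}, the eigenvalues of the analytic symmetric family $G_{u(\phi)}$ can be numbered as real-analytic functions $\mu_1(\phi),\dots,\mu_{m-1}(\phi)$. Let $\mu$ be their minimum, and put $z(\phi)=u(\phi)-\mu(\phi)(1,1,1)$. Then $G_{z(\phi)}$ is positive semidefinite, and its rank $r(\phi)$ is the number of $i$ with $\mu_i(\phi)>\mu(\phi)$.

Since $m-1>3$, the vector $z$ of any scalene realization in $\R^3$ is a positive multiple of some $z(\phi)$ with $r(\phi)\le3$. Hence some fixed $m-4$ of the $\mu_i$ equal $\mu$ at infinitely many points of $[0,2\pi]$. By analyticity they are all the same function $\mu_*$. Each difference $\mu_i-\mu_*$ vanishes identically or has isolated zeros, so $\mu_*=\mu$ on an interval of positive length. Let $I$ be a maximal such interval. At a finite endpoint of $I$ a further eigenvalue meets $\mu_*$, so $r\le2$ there.

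\textbf{Case 1: $I$ is shorter than $2\pi$.} The endpoints give planar realizations for two non-proportional vectors $z$.

Suppose that one of these vectors has no zero coordinate. By Theorem~\ref{planar} its coordinates are distinct, and $(*)$ applies. The coloring of a regular hexagon produces a $K_4^3$. So the vertices can be identified with $\mathbb Z_7$ or $\mathbb Z_7\setminus\{0\}$, with $\chi(ij)$ determined by $\pm(i-j)$. The Fourier transform on $\mathbb Z_7$ then gives $G_z(y)=\sum_{k=1}^3\gamma_k|\hat y(k)|^2$ for every $z$, where $z\mapsto\gamma$ is linear and injective. The real and imaginary parts of the three $\hat y(k)$ are free, except that for $m=6$ the real parts sum to zero. If $G_z$ is positive semidefinite of rank at most three, then all $\gamma_k\ge0$ and at most one is positive. This allows only finitely many shapes, a contradiction.

So both vectors have a zero coordinate. By the triangle inequality in a rainbow triple, the other two coordinates are equal. We may assume that the vectors are multiples of $(0,1,1)$ and $(1,0,1)$. Each realization consists of at most three equidistant locations, so each of the first two colors is a disjoint union of at most three cliques. Thus the vertices can be identified with edges of $K_{3,3}$, where two edges get the first color if they meet on the left and the second if they meet on the right. Rainbow triples are the paths with three edges. A $4$-cycle would produce a $K_4^3$, so our $m\ge6$ edges form a $6$-cycle. Two opposite edges of this cycle lie in no rainbow triple, a contradiction.

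\textbf{Case 2: $I$ has length at least $2\pi$.} By periodicity, $r(\phi)\le3$ for all $\phi$. Choose $u(\phi)=(2,-1,-1)/\sqrt6$. Then $z(\phi)=(\alpha,\beta,\beta)$ with $\alpha>\beta$, and $\beta>0$ by the triangle inequality. So $m=6$ and the first color class is a graph from \eqref{list}. The same holds for the other colors.

If no color class is $3K_2$, then each has at least five edges, hence exactly five, and all three are copies of $C_5+K_1$. This is impossible because the degrees of $K_6$ are odd. So one color class is a perfect matching $e_1,e_2,e_3$, and every rainbow triple contains some $e_i$. The four pairs between $e_i$ and $e_j$ must be covered by edges of $H$ inside $e_i\cup e_j$, of which there are at most two. Hence there are exactly two, and either both contain $e_i$ or both contain $e_j$. Write $i\to j$ in the first case and $j\to i$ in the second. Each $e_i$ is itself covered, so this tournament has no sink. It is therefore cyclic, which means that $H\cong R_6$.
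\end{proof}

\section{The Lagrangian Method over the Integers}\label{lag}

For a weighting $x$ of $H$, let $d_{uv}=\sum_{w:\,uvw\in H}x_w$. We start with de Caen's argument~\cite{dC} in weighted form.

\begin{lemma}\label{caen}
If $H$ is $K_4^{3-}$-free and has $m$ vertices, then $b(n,H)\le\left(1-\frac1m\right)\frac{n^3}{18}$.
\end{lemma}
\begin{proof}
Every edge $uvw$ satisfies $d_{uv}+d_{vw}+d_{uw}\le n$. With $e=\lambda_H(x)>0$, the Cauchy--Schwarz inequality gives $ne\ge\sum_{u<v}x_ux_vd_{uv}^2\ge(3e)^2/\sum_{u<v}x_ux_v$. The last sum is at most $(1-\frac1m)\frac{n^2}2$.
\end{proof}

\subsection{Tame 3-graphs}

\begin{theo}\label{tame}
If $H$ is tame, then $b(n,H)\le t_4(n)$ for every $n$.
\end{theo}
\begin{proof}
Take a counterexample with $n$ smallest, and a weighting $x$ with $e:=\lambda_H(x)\ge t_4(n)+1$. Delete the vertices of weight zero. We call the $n$ vertices of the blow-up \emph{points}. Let $k=\fl{(n-1)/4}$.

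\textbf{Step 1: All weights are at most $k$.} By minimality, every point has degree larger than $t_4(n)-t_4(n-1)=\fl{(n-k-1)^2/3}$. A triangle in the link graph of a vertex $u$ spans a $K_4^3$ with $u$, so this link graph has no $K_4$. By Tur\'an's theorem, a point in the class of $u$ has degree at most $\fl{(n-x_u)^2/3}$. Hence $x_u\le k$.

\textbf{Step 2: Some $K_4^3$ carries almost all the weight.} Let $s$ be the largest total weight of a copy of $K_4^3$, with $s=0$ if there is none, and let $r=n-s$. Summing over ordered edges,
\begin{equation}\label{sum}
\sum_{(u,v,w)}\frac{x_ux_vx_w}{(n-x_u)\,d_{uv}}\le\sum_u\frac{x_u}{n-x_u}\sum_{v\ne u}x_v=n.
\end{equation}
The edges of $H$ split into copies of $K_4^3$ and single edges that lie in no such copy.

Consider a copy $K$ of weight $s'$. Choose an ordered edge $(u,v,w)$ of $K$ with probability $x_ux_vx_w/(6\lambda_K(x))$, and let $z$ be the fourth vertex. Then $\mathbb E\,x_z$ is the harmonic mean of the four weights. So $\mathbb E\,x_z\le s'/4$, and therefore $\mathbb E\,x_u\ge s'/4$. Tameness gives $d_{uv}+d_{vw}+d_{uw}\le n+2x_z$, so $\mathbb E\,d_{uv}\le(n+s'/2)/3$. The function $1/(\alpha\beta)$ is convex for $\alpha,\beta>0$. By Jensen's inequality, $K$ contributes to \eqref{sum} at least
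\[
\frac{18\lambda_K(x)}{(n-s'/4)(n+s'/2)}=\frac{144\lambda_K(x)}{9n^2-(n-s')^2}\ge\frac{144\lambda_K(x)}{9n^2-r^2}.
\]
A single edge satisfies $d_{uv}+d_{vw}+d_{uw}\le n$, so it contributes at least $18x_ux_vx_w/n^2\ge144x_ux_vx_w/(9n^2-r^2)$. Altogether,
\[
e\le\frac{n^3}{16}-\frac{nr^2}{144}.
\]
For $n\equiv0,1,2,3\pmod4$ we have $n^3-16t_4(n)=0,\ 3n-2,\ 4n,\ 3n+2$, respectively. Hence $e\ge n^3/16-n/4+1$, and so $n(36-r^2)\ge144$. This excludes $r=n$. It also shows that $r\le5$, and that $n\ge14$ if $r=5$.

\textbf{Step 3: The remaining points.} Let $K=\{1,2,3,4\}$ be a copy of weight $s$, and let $R$ be the set of the $r$ points outside its classes. Number $K$ so that $M=x_1x_2+x_3x_4$ is as large as possible. Put $M'=(x_1+x_2)(x_3+x_4)$ and $D=|x_1+x_2-x_3-x_4|$. The AM--GM inequality and $1\le x_i\le k$ give
\begin{equation}\label{D}
M'-M\ge\frac{s^2-3D^2}8,\qquad D\le s-4,\qquad D\le4k-s\le r-1.
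\end{equation}
Let $N_2$ and $N_3$ count the edges of the blow-up with exactly two and three points in $R$. By tameness, the link graph of an outside vertex induces a matching on $K$. Therefore
\[
e\le\lambda_K(x)+rM+N_2+N_3.
\]
For comparison, split $R$ evenly into four parts and attach them to the four classes of $K$ by a random bijection. The expected size of the resulting complete $4$-partite $3$-graph is at most $t_4(n)$, that is,
\[
t_4(n)\ge\lambda_K(x)+\frac r2(M+M')+\frac s2\fl{\frac{3r^2}8}+t_4(r).
\]
Subtracting and using \eqref{D}, we get
\begin{equation}\label{diff}
0<-\frac r{16}(s^2-3D^2)+N_2-\frac s2\fl{\frac{3r^2}8}+N_3-t_4(r).
\end{equation}

Fix three points of $R$. If they do not form an edge, then each of the $s$ other points forms an edge with at most two of their pairs. If they do, then each of the $s$ points does so with at most one pair, except for the points of at most one class. Thus, for $r\ge3$,
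\begin{equation}\label{N}
(r-2)N_2\le2s\binom r3-(s-2k)N_3.
\end{equation}

Suppose that $r\le4$. Then $s\ge\max\{4,4k-3\}\ge2k$, so $N_2\le0,s,2s,4s$ for $r=1,2,3,4$. In each case $N_2-\frac s2\fl{3r^2/8}\le rs/4$. Also $N_3\le t_4(r)$. Now \eqref{diff} gives $s(s-4)<3D^2$, and hence $s<3D$ by \eqref{D}. For $D\le2$ this contradicts $s\ge D+4$. For $D=3$, \eqref{D} gives $s=4k-3\ge7$, so $s\ge9$, again a contradiction.

Suppose that $r=5$. Then $n\ge14$, so $s\ge9$ and $s-2k\ge3$. By \eqref{N}, $N_2+N_3\le20s/3$. Since $t_4(5)=7$, \eqref{diff} gives
\[
\frac5{16}(s^2-3D^2)<\frac{13}6s-7.
\]
This fails for $s\ge10$, as $D\le4$. It also fails for $s=9$, where $D$ is odd and so $D\le3$.
\end{proof}

\subsection{The small 3-graphs}

\begin{lemma}\label{g4}
We have $b(n,K_4^{3-})=b(n,M_5)=g_4(n)\ge\fl{5n^3/108}$.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. If vertex $0$ of $K_4^{3-}$ has weight $k=n/3+y$, the best value is
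\[
k\fl{(n-k)^2/3}=\tfrac4{81}n^3-\tfrac13\left(y^2(n-y)+\kappa\right),\qquad\text{for some }\kappa\in\{0,k\}.
\]
For the integer $k$ nearest to $n/3$, the bracket is at most $n/3$ if $y=0$, and at most $\frac49(n\pm\frac23)$ if $y=\pm\frac13$. For the two neighboring integers, $y^2(n-y)$ alone is at least this bound, and it grows as $k$ moves further away within $[0,n]$. Hence $b(n,K_4^{3-})=g_4(n)$. The same estimate gives $g_4(n)+1-5n^3/108\ge(n^3-48n+292)/324>0$.

Finally, $\lambda_{M_5}(x)=x_0(x_1x_2+x_1x_3+x_2x_3)+x_4(x_0x_3+x_1x_2)$. Move the weight of vertex $4$ to vertex $0$ if $x_0\le x_1$, and to vertex $1$ otherwise. This does not decrease the value, and it leaves a weighting of $K_4^{3-}$.
\end{proof}

\begin{lemma}\label{g5}
We have $b(n,C_5^3)=g_5(n)\ge b(n,F_{3,2})$.
\end{lemma}
\begin{proof}
Let $n=5k+j$ with $0\le j\le4$. Weight $k+1$ on $j$ consecutive vertices and weight $k$ on the others gives $g_5(n)$. For $j=0,\dots,4$ we have
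\begin{equation}\label{def5}
n^3-25g_5(n)=0,\quad3n-2,\quad2n+4,\quad2n-4,\quad3n+2.
\end{equation}
For the upper bound, let $t=x_5$ be the smallest weight, and put $w=n-5t$. A folklore identity gives
\begin{align*}
\lambda_{C_5^3}(x)&=x_5(x_1+x_3)(x_2+x_4)+x_2x_3(x_1+x_4-x_5)\le t\fl{(n-t)^2/4}+t_3(n-2t)\\
&\le\frac{t(n-t)^2}4+\frac{(n-2t)^3}{27}=\frac{n^3}{25}-\frac{w^2(9n-w)}{2700}.
\end{align*}
If $t=k$, the first line suffices. Otherwise $5+j\le w\le n$, and the subtracted term increases with $w$. It is positive for $j=0$, at least $(3n-2)/25$ for $j=1$, and at least $392n/2700\ge(3n+2)/25$ for $j\ge2$. Now apply \eqref{def5}.

Clearly $b(n,F_{3,2})$ is the maximum in Theorem~\ref{obtuse}(b). On $[0,1]$, the function $y^3/27+y(1-y)^2/4$ has maximum $(63+5\sqrt5)/1922<0.0386$. By \eqref{def5}, $g_5(n)+1-0.0386n^3\ge(0.035n^3-3n+23)/25>0$.
\end{proof}

\begin{lemma}\label{g7}
We have $b(n,H_7)=g_7(n)$.
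\end{lemma}
\begin{proof}
In $H_7$, every pair lies in two edges and every link graph is a $6$-cycle. Let $H'$ be $H_7$ minus a vertex. We first show that the maximum $\lambda$ of $\lambda_{H'}(y)$ over real $y\ge0$ with sum $1$ is $\frac1{27}$. As in Lemma~\ref{red}, a maximizer of smallest support is supported on a covering set. By Lemmas~\ref{four} and~\ref{five}, this set has three or six points. For three points the claim is clear. For six, all partial derivatives equal $3\lambda$. Number the vertices along the link of the deleted vertex. Adding the derivatives gives
\[
18\lambda=2\sum_{i<l}y_iy_l-\sum_{i\in\mathbb Z_6}y_iy_{i+1}=1-\frac12\sum_{i\in\mathbb Z_6}(y_i+y_{i+1})^2\le\frac23,
\]
as required.

Now let $n=7k+j$ with $0\le j\le6$. Let $t$ be the smallest weight of an integer weighting $x$ of $H_7$, and put $y_i=x_i-t$ and $w=n-7t$. Then
\[
\lambda_{H_7}(x)=14t^3+6t^2w+2t\sum_{i<l}y_iy_l+\lambda_{H_7}(y),\qquad\lambda_{H_7}(y)\le\fl{w^3/27}.
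\]
If $t=k$, this is at most $g_7(n)$. Equality is attained, since there are sets of $j=3,4,5,6$ vertices that span $1,2,4,8$ edges. If $t<k$, then $w\ge7+j$. Using $\sum_{i<l}y_iy_l\le5w^2/12$, we get
\[
\frac{2n^3}{49}-\lambda_{H_7}(x)\ge\frac{tw^2}{42}+\frac{5w^3}{1323}\ge\frac{n(7+j)^2}{294}\ge\frac{j(7-j)n}{49}+\frac n{14}.
\]
On the other hand,
\[
\frac{2n^3}{49}-g_7(n)=\frac{j(7-j)n}{49}+\frac{3j^3-7j^2}{49}-\fl{\frac{j^3}{27}}\le\frac{j(7-j)n}{49}+\frac4{49}.
\]
Since $n\ge7$ in this case, the lemma follows.
\end{proof}

\begin{lemma}\label{r6}
We have $b(n,R_6)\le t_3(n)$.
\end{lemma}
\begin{proof}
Let $z_i=x_{u_i}+x_{v_i}$. If some $z_i$ is zero, the blow-up is $3$-partite. Otherwise rotate the indices so that $z_2$ is the median. A standard rearrangement gives
\[
4\lambda_{R_6}(x)\le\sum_iz_i^2z_{i+1}=z_2(z_1+z_3)^2-z_1z_2z_3+z_3(z_2-z_1)(z_2-z_3)\le z_2\left((z_1+z_3)^2-1\right).
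\]
Hence $\lambda_{R_6}(x)\le z_2\fl{(z_1+z_3)^2/4}\le t_3(n)$.
\end{proof}

\section{Proofs of Theorems~\ref{plane}, \ref{space} and~\ref{obtuse}}\label{final}

The lower bounds come from Section~\ref{constr} and Lemmas~\ref{g4}--\ref{g7}. By Lemma~\ref{red}, it remains to bound $b(n,H)$, where $H=\cH(T,P)$ and $P$ is a covering set. Equilateral triangles were treated in the warm-up.

\begin{proof}[Proof of Theorem~\ref{space}]
Let $T$ be scalene. If $T$ is right, then $H$ is tame by Lemma~\ref{four}, because three vertices of a rectangle determine the fourth. So Theorem~\ref{tame} applies. If $T$ is acute, then Lemma~\ref{acute} and Theorem~\ref{tame} leave only the case in which $P$ consists of two equilateral triangles of the same squared side, say $A$. Let their weights be $z$ and $z'$. Every edge consists of a vertex of one triangle and two vertices of the other, at squared distances $B$ and $C$ from it. Hence $\lambda_H(x)\le z\fl{z'^2/4}+z'\fl{z^2/4}$. This is the size of a complete $4$-partite $3$-graph, so it is at most $t_4(n)$.

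Let $T$ be isosceles with apex angle $\theta\ne60^\circ$. Part (e) is Lemma~\ref{iso}(i). The maxima in (a) and (c) are $b(n,K_5^{3-})$ and $b(n,J_4)$, as one sees by balancing the weights of symmetric vertices. They are at least $t_4(n)$ and $g_4(n)$, respectively, since $K_4^3\subseteq K_5^{3-}$ and $K_4^{3-}\subseteq J_4$. It remains to bound the other $3$-graphs of Lemma~\ref{iso}(iii). Both $K_4^{3-}$ and $M_5$ give $g_4(n)\le t_4(n)$, and a tame $H$ gives at most $t_4(n)$. If $\theta>90^\circ$, a tame $H$ is $K_4^{3-}$-free and has at most six vertices by Theorem~\ref{two}. Then $b(n,H)\le\fl{5n^3/108}\le g_4(n)$ by Lemmas~\ref{caen} and~\ref{g4}.
\end{proof}

The arguments for scalene right triangles and for part (e) did not use the dimension. For these triangles, the values $t_4(n)$ and $t_3(n)$ are therefore correct in every $\R^d$ with $d\ge2$.

\begin{proof}[Proof of Theorem~\ref{plane}]
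Part (a) follows from $h_2(n,T)\le h_3(n,T)$ and Theorem~\ref{space}. Assume that $T$ is not right. A three-point set gives $t_3(n)$, which is at most each of $g_4(n)$, $g_5(n)$ and $g_7(n)$. So let $|P|>3$. If $T$ is isosceles, then by Lemma~\ref{iso}(ii) we are in case (b) with $H\cong K_4^{3-}$ or in case (d) with $H\cong C_5^3$. Lemmas~\ref{g4} and~\ref{g5} give the values. If $T$ is scalene, then $|P|\ge6$ by Lemmas~\ref{four} and~\ref{five}. The scalene triangles of a regular hexagon are right, so by $(*)$ we are in case (c) with $H\subseteq H_7$. Lemma~\ref{g7} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obtuse}]
By Lemma~\ref{four}, $H$ is $K_4^{3-}$-free for every obtuse scalene $T$. In particular $|P|\ne4$, and $h_3(n,T)\le n^3/18$ by Lemma~\ref{caen}. Let $\mathcal E$ be the finite set of triangles from Lemma~\ref{deform}. If $T$ is not similar to a member of $\mathcal E$, then $H$ is $K_3^3$, $C_5^3$, $F_{3,2}$ or $R_6$, by that lemma and Lemma~\ref{five}(i). By Lemma~\ref{five}, the $3$-graph $C_5^3$ occurs exactly when $T$ satisfies \eqref{condC}, and $F_{3,2}$ occurs exactly when $T$ satisfies \eqref{condF}. Lemmas~\ref{g5} and~\ref{r6} give
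\[
b(n,R_6)\le t_3(n)\le b(n,F_{3,2})\le b(n,C_5^3)=g_5(n),
\]
and the theorem follows.
\end{proof}

\end{document}
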